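\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Random Preconditioners, Determinants and\\
a Logarithmic Law for Fourier Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ailon conjectured in 2016 that an algorithm of algebraic condition number
$\kappa$ can beat the Fast Fourier Transform (FFT) by a factor of at most
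$O(\log\kappa)$. The bounds on the speedup obtained so far from conditioning
are polynomial in $\kappa$.

We prove the logarithmic bound in two settings in which the FFT can actually
be beaten. In the first, the order of operations is arbitrary and distances
are measured in a metric of negative type, such as the Boolean cube. On the
cube the cost is $\Omega(n\log n/\log\kappa+n\sqrt{\log n})$, and we give
circuits of gain $\kappa$ that meet this bound within a factor
$O((\log\log\kappa)^2)$. In the second, the wiring and fan-in are arbitrary and
the circuit is synchronous. There $\Omega(n\log n/\log\kappa)$ wires are needed.

The main tool is a replacement for matrix entropy: the expected log-determinant
of a randomly preconditioned matrix. The conjecture for asynchronous circuits
with arbitrary wiring remains open.
\end{abstract}

\section{Introduction}

The normalized Fourier transform of order $n$ is the unitary matrix with entries
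$n^{-1/2}e^{-2\pi\iota xy/n}$, where $\iota^2=-1$. The FFT \cite{CT} applies it
in $O(n\log n)$ steps, each of which can be taken to be unitary and to act on
two numbers. We study how much numerical stability must be given up in order to
go faster.

Morgenstern \cite{Mor} used determinants to prove an $\Omega(n\log n)$ bound
for the unnormalized transform with bounded constants. Pudl\'ak \cite{Pud}
applied determinants to circuits of bounded depth. These arguments do not cover
the normalized transform, whose minors have modulus at most one. Pan \cite{Pan}
studied synchronous circuits with two inputs per gate.

Ailon \cite{A13} introduced matrix entropy and proved that $\Omega(n\log n)$
unitary gates are necessary. He then showed that condition number $\kappa$
permits a speedup of at most $O(\kappa)$ \cite{A14,A15}. In \cite{A16} he defined
a more restrictive, \emph{algebraic} condition number, bounded the speedup by
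$O(\sqrt\kappa)$, and proposed the following.

\begin{conjecture}[Ailon \cite{A16}]\label{conj}
A Fourier algorithm of algebraic condition number $\kappa\ge2$ has
$\Omega(n\log n/\log\kappa)$ gates.
\end{conjecture}

A companion problem \cite{AY,A19} asks for the number of plane rotations needed
for
\[
X_\alpha=\begin{pmatrix}\cos\alpha\,\Id&\sin\alpha\,F\\
-\sin\alpha\,F^{T}&\cos\alpha\,\Id\end{pmatrix},
\]
in which a Fourier matrix $F$ appears with small amplitude. The lower bound
$\Omega(\sqrt{\sin\alpha}\,n\log n)$ was obtained very recently \cite{A26}. That
paper suggests that the truth is $n\log n/\log(1/\alpha)$, as long as this
exceeds $n\sqrt{\log n}$.

The last expression comes from developments in 2026. OpenAI showed that the FFT
is not optimal among unrestricted linear circuits \cite{OAI}, and later proved
a lower bound of $\Omega(n\sqrt{\log n})$ for them. Alman found a matching upper
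bound; see \cite{A26,Ye} for accounts of these results. Ye \cite{Ye} attained
the same bound with synchronous circuits of unbounded fan-in. Thus speedups
exist, and Conjecture~\ref{conj} is known for bounded $\kappa$ and for
$\log\kappa\ge\sqrt{\log n}$. The question concerns the range in between.

\subsection{Our Contribution}

We prove logarithmic dependence on $\kappa$ in two settings. Both results also
hold for \emph{passive} circuits, whose steps are contractions and whose output
is $F/\kappa$. Such circuits may use any amount of extra memory and may leave
garbage in it. They include all rotation circuits for $X_\alpha$.

\begin{itemize}
\item Theorem~\ref{thm:main} places the registers in a metric space of negative
type, and charges a step its number of registers times the distance it spans.
If $F$ moves half of its energy a distance at least $D$, the cost is
$\Omega(nD/\log\kappa)$. Depth and fan-in are unrestricted.
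\item On the Boolean cube this gives the formula suggested in \cite{A26}
(Corollary~\ref{cor:cube}). Theorem~\ref{thm:upper} shows that, for passive
circuits, the formula is correct up to a factor $O((\log\log\kappa)^2)$.
\item Theorem~\ref{thm:sync} proves the conjectured bound for the number of
wires in a synchronous circuit. There is no geometric assumption.
\end{itemize}

The new idea is in Theorem~\ref{thm:main}. We multiply the matrix of the
computation on both sides by random diagonal matrices, of strength $\zeta$, and
take a log-determinant. On $F$ this potential grows linearly in $\zeta$. On a
cheap circuit it grows only quadratically, starting from $O(n\log\kappa)$.
Comparing the two rates produces the logarithm.

\subsection{The Unrestricted Model and This Work}

We do not prove Conjecture~\ref{conj} in full. In the model of \cite{A16}, any
pair of coordinates may interact at unit cost and idle coordinates are free.
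Theorem~\ref{thm:main} applies to every such algorithm, but its strength depends
on how well the wiring embeds in Hilbert space. For expander-like wirings it
gives nothing new.

The wide steps allowed here matter. With two-register gates on the cube, a rank
argument across the coordinate cuts already excludes any speedup. With wide
steps a speedup of nearly $\sqrt{\log n}$ is possible. Steps of this kind form
the outer level of the recent fast algorithms \cite[Lemma 15.3]{Ye}.

\section{The Transforms Considered}

Let $n=2^k$. From now on $F$ is any $n\times n$ unitary matrix satisfying
\begin{equation}\label{eq:flat}
|F_{xy}|^2\le 2/n\qquad\text{for all }x,y.
\end{equation}
This covers the complex Fourier transform, the real form of the Fourier
transform of order $n/2$, and every normalized Hadamard matrix. Our upper bound
is for the Walsh--Hadamard transform $H^{\otimes k}$, where
$H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

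\section{Computational Model and Notation}\label{sec:model}

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_\Fr$ for the Frobenius
norm. A contraction is a matrix of spectral norm at most one. The submatrix of
$Z$ on rows $I$ and columns $J$ is $Z_{I,J}$.

A machine has finitely many complex registers. Step $t\in\{1,\dots,T\}$ applies
a square matrix $A_t$ to a set $S_t$ of registers and leaves the others alone.

An \emph{algorithm} has exactly $n$ registers. Each step is either unitary or a
\emph{constant gate}, which multiplies one register by a positive number. The
algorithm computes $F$ if the product of its steps is $F$. The model of
\cite{A16} is the real case with $|S_t|\le2$.

A \emph{passive circuit} has any number of registers, with $n$ designated as
inputs and $n$ as outputs. Every $A_t$ is a contraction. Its \emph{transfer
matrix} $M$ is the block of the product of the steps that leads from inputs to
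outputs. It computes $F$ with \emph{gain} $\kappa$ if $\kappa M=F$. For example,
a rotation circuit for $X_\alpha$ computes $F$ with gain $1/\sin\alpha$.

\begin{definition}
A \emph{layout} in a metric space $(\mathcal X,d)$ assigns a point $p_t(i)$ to
each register $i$ at each time $t=0,\dots,T$, with $p_t(i)=p_{t-1}(i)$ for
$i\notin S_t$. The \emph{length} of step $t$ and the \emph{cost} of the layout are
\[
\rho_t=\max\{d(p_t(i),p_{t-1}(j)):(A_t)_{ij}\ne0\},\qquad
m=\sum_t|S_t|\,\rho_t ,
\]
with $\rho_t=0$ if $A_t=0$. We identify an input index $y$ with its position at
time $0$, and an output index $x$ with its position at time $T$. The layout is
\emph{$D$-spread} if
\[
\sum_{x,y:\ d(x,y)\ge D}|F_{xy}|^2\ \ge\ n/2 .
\]
\end{definition}

A metric has \emph{negative type} if $d(p,q)=\|\phi(p)-\phi(q)\|^2$ for some map
$\phi$ into Hilbert space. The Hamming metric is an example. A \emph{cube layout}
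is a layout in $\{0,1\}^k$ in which every vertex holds exactly one input and
exactly one output. The FFT for $H^{\otimes k}$ has a cube layout of cost $nk$.
By Hoeffding's inequality and \eqref{eq:flat}, a column of $F$ has energy at most
$2e^{-k/8}$ at distances below $k/4$. Hence every cube layout is $(k/4)$-spread
when $k\ge12$.

Finally, a \emph{synchronous passive circuit} is a product $M=A_T\cdots A_1$ of
contractions of any compatible shapes, called layers. A \emph{synchronous
algorithm} is a product of $n\times n$ unitary layers and constant gates. In both
cases the number of \emph{wires} is the total number of nonzero entries in the
layers. Constant gates are not counted.

\section{Replacing Constant Gates with Complex Powers}

Let $\A$ be an algorithm for $F$. For $u\in\C$, replace every constant $c$ by
$c^u$. The product of the first $t$ steps becomes a finite sum
$\sum_{c>0}M^{(t)}_c\,c^u$ with fixed matrix coefficients. Denote the final
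product by $M[u]$. Then $M[1]=F$. For imaginary $u$ every step is unitary and has
the same support as before.

\subsection{Algebraic Condition Number and the Maximum Principle}

\begin{definition}[\cite{A16}]\label{def:cond}
The \emph{algebraic condition number} of $\A$ is the largest ratio $c/c'$, over
all $t,c,c'$ such that $M^{(t)}_c\ne0$ and $M^{(t)}_{c'}\ne0$.
\end{definition}

This is the group algebra formulation in \cite{A16}.
Appendix~\ref{app} compares it with the definition by rounding given there.

We use one fact from potential theory, the Phragm\'en--Lindel\"of principle
\cite{Ran}. \emph{If a subharmonic function on $\C$ is bounded above on the
half-plane $\re v\ge a$, then on that half-plane it is at most its supremum on
the line $\re v=a$.}

Call a continuous real function $\Psi$ of a matrix a \emph{potential} if it is
unchanged by scalars of modulus one, and $v\mapsto\Psi(Z(v))$ is subharmonic for
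every entire matrix function $Z$. Every seminorm is a potential.

\begin{lemma}\label{lem:transfer}
If $\A$ computes $F$ with algebraic condition number at most $\kappa$, then every
potential satisfies
$\Psi(F)\le\sup_{\tau\in\R}\Psi(\kappa M[\iota\tau])$.
\end{lemma}

\begin{proof}
Let $C$ be the product of all the constants. Then $\det M[u]=\omega C^u$ with
$|\omega|=1$, and $|\det F|=1$ forces $C=1$. Let $c_{\min}$ be the smallest base
occurring in $M[u]$. Every base in the expansion of $\det M[u]$ is at least
$c_{\min}^n$, so $c_{\min}\le1$. Therefore all bases in $M[u]$ are at most
$\kappa$, and $\kappa^{1-u}M[u]$ is bounded on $\re u\ge0$. Apply the
Phragm\'en--Lindel\"of principle to $\Psi(\kappa^{1-u}M[u])$ at $u=1$.
\end{proof}

Each $M[\iota\tau]$ is the transfer matrix of a passive circuit with the same
wiring as $\A$. So a bound on a potential for passive circuits carries over to
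algorithms. Our results are as follows.

\begin{theorem}\label{thm:main}
Suppose $F$ is computed by an algorithm of algebraic condition number at most
$\kappa$, or by a passive circuit of gain $\kappa$. Then every $D$-spread layout
in a metric of negative type has cost
\[
m\ \ge\ \frac{nD}{5000\,\ln(1+\kappa^2)} .
\]
\end{theorem}

\begin{corollary}\label{cor:cube}
Under the same hypothesis, and for all large $n$, every cube layout has cost
\[
m=\Omega\Bigl(\frac{n\log n}{\log 2\kappa}+n\sqrt{\log n}\Bigr).
\]
\end{corollary}

\begin{theorem}\label{thm:upper}
Let $g\ge4$ be an integer with $\lceil g^2\ln g\rceil\le k$. There is a passive
circuit for $H^{\otimes k}$ of gain $\exp(O(g\ln^2g))$ that has a cube layout of
cost at most $23nk/g$.
\end{theorem}

Any gain can be increased at no cost by attenuating the outputs. Take $g$ of
order $\lambda/\ln^2\lambda$, where $\lambda=\min(\ln\kappa,\sqrt k)$, and use the
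FFT if $\lambda$ is bounded. It follows that for passive circuits with
$\kappa\ge16$, Corollary~\ref{cor:cube} is tight within a factor
$O((\log\log\kappa)^2)$.

\begin{theorem}\label{thm:sync}
Let $n\ge4$. A synchronous algorithm for $F$ of algebraic condition number at
most $\kappa$, or a synchronous passive circuit for $F$ of gain $\kappa$, has at
least
\[
\frac{n\ln(n/2)}{3\ln 2\kappa}
\]
wires.
\end{theorem}

Dividing each layer by its norm shows that any factorization $F=L_T\cdots L_1$
with $bn$ wires has $\prod_t\|L_t\|\ge\frac12(n/2)^{1/(3b)}$. For the circuits of
\cite{Ye}, normalized to compute $F$, this product is therefore
$2^{\Omega(\sqrt{\log n})}$.

\subsection{A Determinant Potential}

Fix a layout, and let $W$ be a bounded random real function on its points. For an
$n\times n$ matrix $Z$, indexed by outputs and inputs, define
\[
(Z_W)_{xy}=e^{W(x)}Z_{xy}\,e^{-W(y)},\qquad
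\Psi_W(Z)=\E\ln\det(\Id+Z_W^*Z_W).
\]
The Cauchy--Binet formula gives
\begin{equation}\label{eq:cb}
\det(\Id+Z^*Z)=\sum_{|I|=|J|}|\det Z_{I,J}|^2,
\end{equation}
where the empty minor equals one. The logarithm of a sum of squared moduli of
entire functions is subharmonic, so $\Psi_W$ is a potential. Concavity of the
logarithm, applied to the eigenvalues and then to the expectation, gives
\begin{equation}\label{eq:jensen}
\Psi_W(Z)\le n\ln\bigl(1+\E\|Z_W\|_\Fr^2/n\bigr).
\end{equation}

The next lemma is the key estimate, and it holds in any metric space. As in
\cite{A26}, we attach a complex variable to the steps. The first half of the
proof is a weighted norm estimate in the manner of Combes and Thomas \cite{CoT}.
The second half counts degrees of minors, in the spirit of \cite{Mor}.

\begin{lemma}\label{lem:key}
Let a passive circuit have transfer matrix $M$ and a layout of cost $m$. Suppose
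that $s\ge0$ and
\begin{equation}\label{eq:moment}
\E\,e^{2(W(p)-W(q))}\le e^{2s\,d(p,q)}\qquad\text{for all points }p,q.
\end{equation}
Then for every $\kappa>0$,
\[
\Psi_W(\kappa M)\le n\ln(1+\kappa^2)+2sm .
\]
\end{lemma}

\begin{proof}
For $v\in\C$, replace $A_t$ by $e^{\rho_tv}A_t$ on the registers $S_t$. Let $M(v)$
be the resulting transfer matrix, so that $M(0)=M$.

\emph{The line $\re v=-s$.} Fix an input $y$, and let $\omega_t$ be the diagonal
matrix with entries $d(p_t(i),y)$. Restricted to $S_t$, the function
\[
f(z)=e^{-\rho_tz}\,e^{z\omega_t}A_t\,e^{-z\omega_{t-1}}
\]
is a contraction for imaginary $z$. By the triangle inequality, its nonzero
entries are multiples of $e^{\nu z}$ with $\nu\le0$. Hence $f$ is bounded on
$\re z\ge0$, and the Phragm\'en--Lindel\"of principle gives $\|f(s)\|\le1$. Outside
$S_t$ we have $\omega_t=\omega_{t-1}$.

So when $\re v=-s$, the modified step $t$ is a contraction from the norm
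$\|e^{s\omega_{t-1}}\,\cdot\,\|$ to the norm $\|e^{s\omega_t}\,\cdot\,\|$. The unit
vector at input $y$ has initial weighted norm one. Therefore
\[
\sum_x e^{2s\,d(x,y)}\,|M(v)_{xy}|^2\le1 .
\]
Summing over $y$ and using \eqref{eq:moment}, we get
$\E\|M(v)_W\|_\Fr^2\le n$. By \eqref{eq:jensen},
\begin{equation}\label{eq:inner}
\Psi_W(\kappa M(v))\le n\ln(1+\kappa^2)\qquad(\re v=-s).
\end{equation}

\emph{Growth to the right.} View the modified step $t$ as a matrix on all the
registers. Each of its minors is a constant times $e^{j\rho_tv}$, with
$0\le j\le|S_t|$. By Cauchy--Binet, each minor of $M(v)$ is a finite linear
combination of functions $e^{\nu v}$ with $0\le\nu\le m$. Since $W$ is bounded,
\eqref{eq:cb} shows that the subharmonic function
\[
h(v)=\Psi_W(\kappa M(v))-2m\re v
\]
is bounded above on $\re v\ge-s$. Thus $h(0)$ is at most the supremum of $h$ on
the line $\re v=-s$. By \eqref{eq:inner}, this is at most
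$n\ln(1+\kappa^2)+2sm$.
\end{proof}

Lemmas~\ref{lem:transfer} and~\ref{lem:key} together show that, under either
hypothesis of Theorem~\ref{thm:main}, every $W$ obeying \eqref{eq:moment}
satisfies
\begin{equation}\label{eq:master}
\Psi_W(F)\le n\ln(1+\kappa^2)+2sm .
\end{equation}

\section{The Random Preconditioners}\label{sec:precond}

We now choose $W$ to make the left side of \eqref{eq:master} large. It suffices
to amplify one corner of $F$.

\begin{lemma}\label{lem:corner}
Fix a value of $W$, and suppose $W(x)-W(y)\ge\Delta\ge0$ for all $x\in I$ and
$y\in J$. Let $\sigma_1,\sigma_2,\dots$ be the singular values of $Z_{I,J}$. Then
\[
\ln\det(\Id+Z_W^*Z_W)\ge\sum_j\ln(1+e^{2\Delta}\sigma_j^2).
\]
If $Z$ is a contraction, the right side is at least
$2\Delta\|Z_{I,J}\|_\Fr^2$.
\end{lemma}

\begin{proof}
In \eqref{eq:cb} for $Z_W$, keep only the minors inside $I\times J$. One of order
$r$ has modulus at least $e^{r\Delta}$ times that of the corresponding minor of
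$Z$. Applying \eqref{eq:cb} to $e^\Delta Z_{I,J}$ gives the first claim. For the
second, concavity gives $\ln(1+Qa)\ge a\ln(1+Q)\ge a\ln Q$ for $0\le a\le1$.
\end{proof}

Let $d(p,q)=\|\phi(p)-\phi(q)\|^2$, and let the layout be $D$-spread with $D>0$.
It has finitely many points, so we may take $\phi$ to be finite dimensional. Let
$\gamma$ be a standard Gaussian vector, and let $\theta_0$ be independent and
uniform in $[0,2\pi)$. For $\zeta>0$ put
\begin{equation}\label{eq:W}
\theta(p)=\theta_0+\frac{2\langle\gamma,\phi(p)\rangle}{\sqrt D},\qquad
W(p)=\frac{\zeta\sqrt D}{2}\,\sin\theta(p).
\end{equation}
Gaussian projection of negative type metrics is familiar from graph partitioning
\cite{ARV}. The sine folds the line so that a single corner of $F$ captures a
fixed share of the distant pairs. That corner is
\[
I=\{x:\sin\theta(x)\ge\tfrac12\},\qquad J=\{y:\sin\theta(y)\le-\tfrac12\}.
\]
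On $I\times J$ we have $W(x)-W(y)\ge\Delta:=\zeta\sqrt D/2$.

\begin{lemma}\label{lem:gauge}
The function \eqref{eq:W} satisfies \eqref{eq:moment} with $s=\zeta^2$. Moreover,
$\E\|F_{I,J}\|_\Fr^2\ge n/25$.
\end{lemma}

\begin{proof}
Shifting $\theta_0$ by $\pi$ changes the sign of $W$, so $W(p)-W(q)$ has a
symmetric law. Its absolute value is at most $\zeta|G|$, where
$G=\langle\gamma,\phi(p)-\phi(q)\rangle$ is Gaussian with variance $d(p,q)$. Hence
\[
\E\,e^{2(W(p)-W(q))}=\E\cosh\bigl(2(W(p)-W(q))\bigr)
\le\E\cosh(2\zeta G)=e^{2\zeta^2d(p,q)} .
\]

Now suppose $d(x,y)\ge D$. Modulo $2\pi$, the angle $\theta(y)$ is uniform and
independent of $\theta(x)-\theta(y)$. This difference is a centered Gaussian of
variance at least $4$. By its Fourier series, its density modulo $2\pi$ is
everywhere at least
\[
\frac1{2\pi}\Bigl(1-2\sum_{j\ge1}e^{-2j^2}\Bigr)\ge\frac{0.72}{2\pi}.
\]
The arcs defining $I$ and $J$ each cover a third of the circle. So
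$(x,y)\in I\times J$ with probability at least $0.72/9=0.08$. Pairs at distance
at least $D$ carry energy at least $n/2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:corner} and~\ref{lem:gauge} give
$\Psi_W(F)\ge n\zeta\sqrt D/25$. By \eqref{eq:master}, for every $\zeta>0$,
\[
\frac{n\zeta\sqrt D}{25}\le n\ln(1+\kappa^2)+2\zeta^2m .
\]
In particular $m>0$. The choice $\zeta=n\sqrt D/(100m)$ yields
$n^2D/(5000m)\le n\ln(1+\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The first term is Theorem~\ref{thm:main} with $D=k/4$. For the second, take the
deterministic function $W(p)=\zeta|p|$, where $|p|$ is the Hamming weight. It
satisfies \eqref{eq:moment} with $s=\zeta$. Let
\[
I=\{x:|x|\ge k/2-\sqrt k\},\qquad J=\{y:|y|\le k/2-2\sqrt k\}.
\]
Hoeffding's inequality and \eqref{eq:flat} show that each column of $F$ has
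energy at least $1-2e^{-2}$ on $I$. The central limit theorem gives
$|J|=\Omega(n)$. By Lemma~\ref{lem:corner}, $\Psi_W(F)=\Omega(n\zeta\sqrt k)$.
Substitute in \eqref{eq:master}, divide by $\zeta$, and let $\zeta\to\infty$.
\end{proof}

\section{Circuits Attaining the Logarithm}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. The construction starts from polynomial
interpolation on typical Hamming weights, as in Alman and Williams \cite{AW}.
The additional task is to compute the low rank error on few registers, with a
gain that does not depend on $n$. For this we use the following case of the dual
set sparsification lemma of Boutsidis, Drineas and Magdon-Ismail \cite{BDM}.

\begin{lemma}[\cite{BDM}]\label{lem:bdm}
Let $U\in\R^{n\times r}$ have orthonormal columns, and let $a$ be an integer with
$r<a\le n$. There is a diagonal matrix $\Lambda$ with at most $a$ nonzero entries
such that
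\[
0\preceq\Lambda\preceq(1+\sqrt{n/a})^2\,\Id,\qquad
U^T\Lambda U\succeq(1-\sqrt{r/a})^2\,\Id .
\]
\end{lemma}

\paragraph{Interpolation.}
Let $q=\lceil g^2\ln g\rceil$. Divide the $k$ bits into $q$ nonempty blocks of
size at most $2k/q$. Let $V_j$ apply $H$ to each bit of block $j$. These matrices
are symmetric involutions of trace zero, and they act on separate tensor factors.
Hence
\[
N=\sum_{j=1}^q\frac{\Id-V_j}{2}
\]
has eigenvalue $w\in\{0,\dots,q\}$ with multiplicity $n\binom qw2^{-q}$, and
$H^{\otimes k}=\prod_jV_j=(-1)^N$.

Let $\mathcal W$ be the set of integers $w$ with $|w-q/2|\le q/g$, and put
$h=|\mathcal W|$. Then $1\le h\le3q/g\le q$. Let $P$ be the polynomial of degree
below $h$ that equals $(-1)^w$ on $\mathcal W$, and let
$Q(w)=\prod_{w'\in\mathcal W}(w-w')$. Put $B=q^h$. On $\{0,\dots,q\}$ we have
$|Q|\le B$, and Lagrange's formula gives $|P|\le hq^{h-1}\le B$. At integers
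outside $\mathcal W$ we have $|Q|\ge1$. Nonzero entries of $P(N)$ and $Q(N)$ join
vertices at distance at most $h\cdot2k/q\le6k/g$.

\paragraph{Compression.}
Let the columns of $U$ be an orthonormal eigenbasis for the eigenvalues of $N$
outside $\mathcal W$. Write $w_1,\dots,w_r$ for these eigenvalues. By Hoeffding's
inequality, $r\le2ne^{-2q/g^2}\le n/g$.

Apply Lemma~\ref{lem:bdm} with $a=\lceil4n/g\rceil$. Let $S$ be the support of
$\Lambda$, and let $R$ be restriction to $S$. Then $|S|\le5n/g$. Since
$(1+\sqrt g/2)^2\le g$, we also have $(RU)^T(RU)\succeq\Id/(4g)$. So $RU$ has a
left inverse $L$ with $\|L\|^2\le4g$. Define a matrix on $S$ by
\[
\Gamma=L^T\diag\Bigl(\frac{(-1)^{w_j}-P(w_j)}{Q(w_j)^2}\Bigr)L .
\]
Then $\|\Gamma\|\le8gB$. Using $Q(N)=U\diag(Q(w_j))U^T$ and $LRU=\Id$, we obtain
\begin{equation}\label{eq:decomp}
H^{\otimes k}=P(N)+Q(N)\,R^T\Gamma R\,Q(N).
\end{equation}

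\paragraph{The circuit.}
Keep two registers at each vertex, the first of which holds the input.
\begin{enumerate}
\item Apply $H$ to the two registers at each vertex.
\item On the first array apply $P(N)/(8gB^3)$.
\item On the second array apply $Q(N)/B$, and multiply the registers outside $S$
by zero. Then apply $\Gamma/(8gB)$ on $S$, and apply $Q(N)/B$ to the whole array.
\item Apply $H$ to the two registers at each vertex, and read the first array.
\end{enumerate}
Every step is a contraction. By \eqref{eq:decomp}, the transfer matrix is
$H^{\otimes k}/(16gB^3)$. The three polynomial steps cost at most $6nk/g$ each,
and $\Gamma$ costs at most $5nk/g$. All other steps have length zero. Finally,
$\ln(16gB^3)=O(h\ln q)=O(g\ln^2g)$. This proves Theorem~\ref{thm:upper}.
\hfill$\square$

\section{Synchronous Circuits}

Here the potential is the seminorm $|\tr(F^*Z)|$. Separating dense rows from
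sparse ones is a standard device in norm bounded rigidity; see \cite{Lok}. We
damp the dense rows analytically, which avoids a loss depending on the number of
layers.

\begin{lemma}\label{lem:sync}
Let $n\ge4$, and let the $n\times n$ matrix $M=A_T\cdots A_1$ be a product of
contractions with $bn$ nonzero entries in total. If $1\le T\le b$, then
\[
|\tr(F^*M)|\le\tfrac32\,n\,(n/2)^{-1/(3b)} .
\]
\end{lemma}

\begin{proof}
Put $R=(n/2)^{1/(3b)}$ and $\theta=1/b$. Let $r_{ti}$ be the number of nonzero
entries in row $i$ of $A_t$. Define
\[
D_t(z)=\diag\bigl(\max(1,r_{ti}/R)^{-z/2}\bigr),\qquad
f(z)=\frac1n\tr\bigl(F^*D_T(z)A_T\cdots D_1(z)A_1\bigr).
\]
For $\re z\ge0$ all the factors are contractions, so $|f(z)|\le1$.

Now let $\re z=1$. Row $i$ of $A_t$ has $\ell_1$ norm at most $\sqrt{r_{ti}}$, so
every row of $D_t(z)A_t$ has $\ell_1$ norm at most $\sqrt R$. The rows of the
product then have $\ell_1$ norm at most $R^{T/2}$, and \eqref{eq:flat} gives
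$|f(z)|\le(2R^T/n)^{1/2}$. By the three lines theorem and $T\le b$,
\[
|f(\theta)|\le(2R^T/n)^{\theta/2}\le(n/2)^{-\theta/3}=1/R .
\]

To compare $f(\theta)$ with $f(0)$, replace the matrices $D_t(\theta)$ by the
identity one at a time. Since all other factors are contractions, each
replacement changes the trace by at most $\tr(\Id-D_t(\theta))$. Using
$1-a^{-\theta/2}\le\frac\theta2\ln a$ for $a\ge1$, we get
\[
|f(0)-f(\theta)|\le\frac1n\sum_{t,i}\frac{\theta}{2}\cdot\frac{r_{ti}}{R}
=\frac1{2R}.
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Let there be $T$ layers and $bn$ wires. Every layer has rank at least $n$, so
$T\le b$. For a passive circuit, $n=\kappa\tr(F^*M)$. For an algorithm,
Lemma~\ref{lem:transfer} gives $n\le\kappa\sup_\tau|\tr(F^*M[\iota\tau])|$, and the
phases in $M[\iota\tau]$ can be absorbed into the layers. In both cases
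Lemma~\ref{lem:sync} yields $(n/2)^{1/(3b)}\le2\kappa$.
\end{proof}

\section{The Remaining Conjecture, and Future Work}

Consider an arbitrary algorithm in the model of \cite{A16}. Form the graph whose
vertices are the inputs and the rotations, joining each rotation to the sources
of its two operands. Place the results of each rotation at its vertex. In the
graph metric, this layout costs at most twice the number of rotations. The graph
has degree at most four, so by \eqref{eq:flat} the layout is
$\Omega(\log n)$-spread.

Conjecture~\ref{conj} would therefore follow from Theorem~\ref{thm:main} for
arbitrary metrics. Negative type was used only in Lemma~\ref{lem:gauge}, but
there it cannot simply be dropped. On an expander, the Poincar\'e inequality
prevents a function with small increments along edges from separating typical
pairs. We do not know whether Theorem~\ref{thm:main} holds for all metrics.

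Further evidence for the conjecture comes from rigidity. The entries produced by
the interpolation in Section~\ref{sec:upper} are very large. The next statement
shows that this is unavoidable for changes that are local on the cube.

\begin{proposition}
Let $k\ge12$ and $\ell\ge1$, and index the rows and columns of $F$ by
$\{0,1\}^k$. Suppose that $Z_{xy}=0$ whenever $d(x,y)>\ell$, and that $F-Z$ has
rank at most $n/100$. Then
\[
\ln\bigl(1+\|Z\|_\Fr^2/n\bigr)\ge\frac{k}{10^5\,\ell}-\frac1{10}.
\]
\end{proposition}

\begin{proof}
Use $W,I,J$ from Section~\ref{sec:precond} with $D=k/4$. At least
$\|F_{I,J}\|_\Fr^2-n/100$ singular values of $F_{I,J}$ are at least $1/10$. Passing
to $Z_{I,J}$ lowers this count by at most $n/100$. Lemmas~\ref{lem:corner}
and~\ref{lem:gauge} therefore give
\[
\Psi_W(Z)\ge\frac n{50}\ln\bigl(1+e^{\zeta\sqrt D}/100\bigr)
\ge\frac n{50}(\zeta\sqrt D-5).
\]
On the other hand, \eqref{eq:jensen} and \eqref{eq:moment} give
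$\Psi_W(Z)\le2n\zeta^2\ell+n\ln(1+\|Z\|_\Fr^2/n)$. Take
$\zeta=\sqrt D/(200\ell)$.
\end{proof}

We close with three questions.
\begin{itemize}
\item Does the proposition hold for every $Z$ with at most $2^\ell$ nonzero
entries per row and column, if $\|Z\|_\Fr^2/n$ is replaced by $\|Z\|^2$?
\item Can the factor $(\log\log\kappa)^2$ on the cube be removed, and can the
bound be attained with unitary steps and constant gates alone?
\item Does Theorem~\ref{thm:sync} hold for the ordinary condition number?
\end{itemize}

\appendix
\section{The Definition by Rounding}\label{app}

When all constants are integer powers of one base, Definition~\ref{def:cond} is
the Laurent polynomial definition of \cite{A16}. In general, \cite{A16} rounds
the constants to powers of bases tending to one, and takes a limit of the
resulting condition numbers. That limit is at least the quantity in
Definition~\ref{def:cond}, so our theorems hold for it as well.

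To see this, write each constant gate as $(\Id-E)+c^uE$, where $E$ projects on its
register. The product of the first $t$ steps expands as
$\sum_\pi C_\pi c_\pi^u$. Here $\pi$ ranges over sets of constant gates, and
$c_\pi$ is the product of their constants. Rounding leaves each $C_\pi$
unchanged and replaces $c_\pi$ by a number tending to $c_\pi$.

Once the rounding is fine enough, distinct values of $c_\pi$ stay distinct. If
$M_c^{(t)}=\sum_{c_\pi=c}C_\pi$ is nonzero, then at least one of the rounded
bases arising from $c$ has a nonzero coefficient. Hence every ratio $c/c'$ in
Definition~\ref{def:cond} is a limit of ratios that occur in the rounded
algorithms.

\end{document}
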